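\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Disp}{\textsc{Dispersion}}
\newcommand{\Cov}{\textsc{Covering}}
\newcommand{\CSP}{\textsc{Binary CSP}}
\newcommand{\Clique}{\textsc{Clique}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ca}{\operatorname{cap}}
\newcommand{\spw}{s_{\mathrm{pw}}}
\newcommand{\stw}{s_{\mathrm{tw}}}
\newcommand{\half}{\tfrac12}
\newcommand{\Z}{\mathbb{Z}}

\title{Dispersion and Covering on Bounded-Treewidth Graphs:\\ Liouville and Non-Liouville Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
View every edge of a graph as a unit interval. The problem $\delta$-\Disp{} asks for a largest set of points with pairwise distance at least $\delta$, and $\delta$-\Cov{} for a smallest set of points within distance $\delta$ of every point. For rational $\delta$, both are fixed-parameter tractable in the treewidth. Hartmann and Marx [STACS 2025] constructed, for each problem, one irrational distance at which it is W[1]-hard. We treat every irrational $\delta$ that can be compared with a fraction $x/y$ in time polynomial in $x+y$. (For other $\delta$, the problems are not polynomial-time solvable even on paths.)
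\begin{enumerate}
\item If $\delta$ is not a Liouville number, then both problems are equivalent to \CSP{} under fpt-reductions, both for pathwidth and for treewidth. Hence they are XNLP-hard and XALP-hard, respectively. This includes all algebraic irrationals, $e$ and $\pi$.
\item For the same $\delta$, the infimum of all $s$ that allow time $f(t)\,n^{st+O(1)}$ at width $t$ equals the infimum of all $s$ that allow time $2^{sw}N^{O(1)}$ for 3-SAT on inputs of size $N$ and width $w$. In particular, for pathwidth, the exponent $t+O(1)$ can be improved by a constant factor if and only if the Primal Pathwidth SETH fails.
\item If $\delta$ is a Liouville number, then both problems are neither fixed-parameter tractable nor W[1]-hard, assuming an almost-everywhere version of $\mathrm{FPT}\ne\mathrm{W}[1]$.
\end{enumerate}
The first two results are unconditional.
\end{abstract}

\section{Introduction}

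Let the edges of a graph $G$ be intervals of length one, so that $G$ becomes a metric space of \emph{points}. A set of points is \emph{$\delta$-dispersed} if its pairwise distances are at least $\delta$. It is a \emph{$\delta$-cover} if every point has distance at most $\delta$ from it. Given $G$ and an integer $k$, the problem $\delta$-\Disp{} asks for a $\delta$-dispersed set of size at least $k$, and $\delta$-\Cov{} asks for a $\delta$-cover of size at most $k$. These continuous relatives of \textsc{Independent Set} and \textsc{Dominating Set} come from facility location~\cite{Tamir87,GHLW21,HLW22,HL22}. We study how their complexity on graphs of bounded treewidth depends on the fixed real $\delta>0$. Throughout, $n$ is the number of vertices and $t$ is the width of a given tree or path decomposition.

\subsection{Dispersion and Covering}

\paragraph{Rational distances.}
For rational $\delta$, both problems can be solved in time $2^{O(t)}n^{O(1)}$. Hartmann and Marx~\cite{HM25} determine the best base of this running time under the Strong Exponential Time Hypothesis (SETH).

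\paragraph{Irrational distances.}
On an $n$-vertex graph, $\delta$ may be rounded to a fraction with numerator $O(n)$. This was shown by Tamir~\cite{Tamir87} for covering and by Hartmann and Lendl~\cite{HL22} for dispersion, and it leads to $n^{O(t)}$ time algorithms. Hartmann and Lendl also prove that $\delta$-\Disp{} is NP-hard for every irrational $\delta$, and W[1]-hard in the pathwidth if $\delta$ is part of the input. For a fixed distance, the only hardness result in the width that we know of is the following.

\begin{theorem}[Hartmann and Marx~\cite{HM25}]\label{thm:hm}
Let $\delta_0=(4\sum_{j\ge1}2^{-2^j})^{-1}$. Then $\delta_0$-\Disp{} and $\frac{\delta_0}2$-\Cov{} are W[1]-hard in the pathwidth. Under the Exponential Time Hypothesis (ETH), they have no $f(t)\,n^{o(t)}$ time algorithm.
\end{theorem}

The number $\delta_0$ is built to fit the reduction, which leaves open what happens for, say, $\delta=\sqrt2$. Call $\delta$ \emph{comparable} if, given positive integers $x,y$, one can decide whether $x/y<\delta$ in time $(x+y)^{O(1)}$. This is weaker than the efficient comparability used in~\cite{HM25}. It is also necessary for any positive result, since solving either problem on paths performs such comparisons. An irrational $\delta$ is a \emph{Liouville number} if for every $\mu$ there is a fraction $p/q$ with $q\ge2$ and $|\delta-p/q|<q^{-\mu}$.

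\begin{theorem}[Sections \ref{sec:lower} and \ref{sec:upper}]\label{thm:complete}
Let $\delta>0$ be comparable, irrational and not a Liouville number. Parameterized by pathwidth (treewidth), each of $\delta$-\Disp{} and $\delta$-\Cov{} is equivalent under fpt-reductions to \CSP{} parameterized by the pathwidth (treewidth) of the primal graph.
\end{theorem}

These versions of \CSP{} are complete for the classes XNLP and XALP, respectively~\cite{BGNS21,BGJPP22}. In particular, both problems are W[$i$]-hard for every $i$. The theorem applies to all positive algebraic irrationals, to $e$, and to $\pi$~\cite{Mahler53}. It also applies to $\delta_0$ and $\delta_0/2$, whose continued fractions have bounded partial quotients by a result of Shallit~\cite{Shallit79}.

\paragraph{The exponent.}
Next we determine the coefficient of $t$ in the exponent. A refutation of ETH has recently been announced~\cite{OpenAI26}, see also~\cite{MIT26}. We neither use nor assess it, but it is a reason to state the answer without assuming ETH or SETH.

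Let $\spw$ be the infimum of all $s\ge0$ such that 3-SAT can be solved in time $2^{sw}N^{O(1)}$, given a path decomposition of width $w$ of the primal graph, where $N$ is the input size. Define $\stw$ in the same way with tree decompositions. Then $\spw\le\stw\le1$. The Primal Pathwidth SETH of Lampis~\cite{Lampis25} is the statement $\spw=1$.

\begin{theorem}[Sections \ref{sec:lower} and \ref{sec:upper}]\label{thm:exponent}
Let $\delta$ be as in Theorem~\ref{thm:complete}, and consider $\delta$-\Disp{} or $\delta$-\Cov. The problem can be solved in time $f(t)\,n^{t+O(1)}$. The infimum of all $s\ge0$ for which it has an $f(t)\,n^{st+O(1)}$ time algorithm is exactly $\spw$ for path decompositions, and exactly $\stw$ for tree decompositions.
\end{theorem}

The first bound was known for dispersion~\cite{HL22}. As ETH implies $\spw>0$, Theorems~\ref{thm:complete} and~\ref{thm:exponent} contain Theorem~\ref{thm:hm} (see Proposition~\ref{prop:sat} for its last sentence). Lampis~\cite{Lampis25} proves equivalences of this kind for other XNLP-complete problems, such as \textsc{List Coloring}.

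\paragraph{Liouville distances.}
One would like to drop the remaining hypothesis and prove hardness for every irrational $\delta$. We show that this fails under plausible assumptions. Call a parameterized problem \emph{infinitely often FPT} (io-FPT) if it has an algorithm and a constant $c$ with the following property. For every $k$ there are infinitely many $N$ such that the algorithm takes time at most $N^c$ on all instances of size at most $N$ and parameter at most $k$. The statement that \Clique{} is not io-FPT is an almost-everywhere version of $\mathrm{FPT}\neq\mathrm W[1]$.

\begin{theorem}[Section~\ref{sec:liouville}]\label{thm:liouville}
Let $\delta>0$ be a comparable Liouville number. Then $\delta$-\Disp{} and $\delta$-\Cov{} are io-FPT in the treewidth. If one of them is FPT in the pathwidth, then \CSP{} is io-FPT in the pathwidth.
\end{theorem}

\begin{corollary}\label{cor:tri}
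Assume that \Clique{} is not io-FPT, and let $\delta>0$ be comparable. Parameterized by treewidth or by pathwidth, each of $\delta$-\Disp{} and $\delta$-\Cov{} is
\begin{itemize}
\item FPT if $\delta$ is rational,
\item neither FPT nor W[1]-hard if $\delta$ is a Liouville number, and
\item W[1]-hard otherwise.
\end{itemize}
\end{corollary}

We do not know whether $\mathrm{FPT}\ne\mathrm W[1]$ alone suffices for the middle case. It does suffice to refute hardness for all irrational $\delta$, though the counterexamples need not be comparable (Proposition~\ref{prop:baire}). For Liouville numbers, we obtain the lower bound of Theorem~\ref{thm:exponent} only for infinitely many widths $w$ (Proposition~\ref{prop:sat}).

\subsection{Organization of this Work}

After the preliminaries in Section~\ref{sec:prelim}, Section~\ref{sec:local} expresses both optima by one formula in which edge lengths matter only modulo an integer. Section~\ref{sec:systems} gives the main reduction, which serves both problems at once. Sections~\ref{sec:lower} and~\ref{sec:upper} prove the two directions of Theorems~\ref{thm:complete} and~\ref{thm:exponent}. Section~\ref{sec:liouville} treats Liouville numbers.

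\section{Preliminaries}\label{sec:prelim}

Graphs are simple and have no isolated vertices. Logarithms are binary, and $f$ stands for a computable nondecreasing function that may change between occurrences. Hidden constants may depend on $\delta$. For decompositions and fpt-reductions we refer to~\cite{book}. An optimal tree or path decomposition can be computed in FPT time~\cite{Bodlaender96}. If a clique of a graph is given, some bag contains it, and we may insert copies of that bag. This keeps a path decomposition a path decomposition.

\paragraph{Normalization.}
We put
\[
(\theta,\sigma)=(1/\delta,\,+1)\ \text{ for dispersion},\qquad
(\theta,\sigma)=(1/(2\delta),\,-1)\ \text{ for covering},
\]
and multiply all lengths by $\theta$. From now on, the edges of an input graph have length $\theta$, a \emph{dispersed set} has pairwise distances at least $1$, and a \emph{cover} has radius $\half$. The number $\theta$ is rational, comparable or Liouville if and only if $\delta$ is. We also use graphs with individual edge lengths. Replacing an edge of length $\ell\theta$ by a path of $\ell$ edges of length $\theta$ does not change the metric space.

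\paragraph{Scales.}
A positive integer $q$ is a \emph{scale} if $|\theta-p/q|<1/q^2$ for some integer $p$ coprime to $q$. For comparable $\theta$, we can test this and find $p$ in time $q^{O(1)}$.

\begin{lemma}\label{lem:scales}
An irrational $\theta$ has infinitely many scales. If it is not a Liouville number, then there is a $\mu$ such that $[Q,Q^\mu]$ contains a scale for every real $Q\ge2$.
\end{lemma}
\begin{proof}
The convergents $p_i/q_i$ of the continued fraction of $\theta$ are in lowest terms and satisfy $|\theta-p_i/q_i|<1/(q_iq_{i+1})$. So every $q_i$ is a scale. If $|\theta-p/q|\ge q^{-\mu}$ for all fractions with $q\geq2$, then $q_{i+1}<q_i^\mu$ whenever $q_i\ge2$. This proves the claim for large $Q$, and increasing $\mu$ covers the rest.
\end{proof}

\begin{lemma}\label{lem:length}
Given a scale $q$, its $p$, and a rational $\alpha$, we can compute integers $\ell\in[q,2q)$ and $m$ with $|\ell\theta-m-\alpha|<3/q$.
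\end{lemma}
\begin{proof}
Let $a=\lfloor\alpha q\rfloor$. Choose $\ell\in[q,2q)$ with $\ell p\equiv a\pmod q$, and let $m=(\ell p-a)/q$. Then $|\ell\theta-\ell p/q|<2/q$ and $|a/q-\alpha|<1/q$.
\end{proof}

\section{Dispersed Sets and Covers}\label{sec:local}

Let $H$ be a graph with edge lengths $\lambda_e$. In a \emph{state} of $H$, every vertex $v$ has a \emph{label} $z_v\in[0,\half]$ and \emph{chooses} one incident edge. For an edge $e=uv$, put
\[
y_{v,e}=\begin{cases}-z_v&\text{if $v$ chooses $e$,}\\ z_v&\text{otherwise,}\end{cases}
\qquad\qquad \Lambda_e=\lambda_e-y_{u,e}-y_{v,e}.
\]
Intuitively, the point nearest to $v$ lies on the chosen edge, and its ball of radius $\half$ reaches beyond $v$ by $z_v$. The next lemma is an edge-by-edge form of the translation lemmas of~\cite{HLW22,HL22}.

\begin{lemma}\label{lem:local}
Suppose that $\lambda_e\ge2$ for all $e$. Then the maximum size of a dispersed set is $\max\sum_e\lfloor\Lambda_e\rfloor$, and the minimum size of a cover is $\min\sum_e\lceil\Lambda_e\rceil$, both taken over all states.
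\end{lemma}
\begin{proof}
Identify $e=uv$ with $[0,\lambda_e]$, where $u=0$. Given a state, let $J_e=[\half+y_{u,e},\ \lambda_e-\half-y_{v,e}]$. This is a subinterval of $e$ of length $\Lambda_e-1\ge0$.

For dispersion, place $\lfloor\Lambda_e\rfloor$ points at spacing $1$ in each $J_e$. A path between points on different edges either contains a whole edge, or passes from an edge $e$ to an edge $e'$ at a single vertex $v$. In the latter case its length is at least $1+y_{v,e}+y_{v,e'}\ge1$, since $v$ chooses only one edge.

For covering, place $\lceil\Lambda_e\rceil$ equally spaced points in $J_e$, including both ends of $J_e$. They cover $e$, except for a segment of length $z_v$ at each end $v$ that does not choose $e$. That segment is covered by the point at distance $\half-z_v$ from $v$ on the edge that $v$ chooses.

Conversely, let $S$ be a dispersed set or a cover. Assign each point of $S$ to one edge containing it. Put $z_v=\max\{0,\half-\dist(v,S)\}$. If $\dist(v,S)\le\half$, then $v$ chooses the edge to which a nearest point is assigned. Otherwise $v$ chooses any edge.

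Let $S$ be dispersed. All its points have distance at least $\half-z_v$ from $v$. By the triangle inequality, all points not assigned to the edge chosen by $v$ have distance at least $\half+z_v$ from $v$. So the points assigned to $e$ lie in $J_e$, and there are at most $\lfloor\Lambda_e\rfloor$ of them.

Let $S$ be a cover. No point of $(z_u,\lambda_e-z_v)$ is covered by a path through $u$ or $v$. If $u$ chooses $e$, then a point assigned to $e$ sits at position $\half-z_u$, and the unit interval centered there contains $[-z_u,z_u]$. The same holds at $v$. Hence the unit intervals centered at the points assigned to $e$ cover $(y_{u,e},\lambda_e-y_{v,e})$, and there are at least $\lceil\Lambda_e\rceil$ of them.
\end{proof}

Write $\lambda_e=m_e+\alpha_e$ with an integer $m_e$ and a real \emph{offset} $\alpha_e$. We call $\sigma(\alpha_e-y_{u,e}-y_{v,e})$ the \emph{slack} of $e$, and its floor the \emph{gain} of $e$. Since $\lceil x\rceil=-\lfloor-x\rfloor$, for both problems the optimum is
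\begin{equation}\label{eq:gain}
\textstyle\sum_e m_e+\sigma\cdot(\text{maximum total gain of a state}).
\end{equation}

\section{Difference Systems}\label{sec:systems}

Our intermediate problem is a fragment of difference logic, see~\cite{DJOO24} for background. A \emph{system} $\Sigma$ has a set $X$ of \emph{numeric variables}, which range over $\Z$, and a set of \emph{selectors}. A selector $d$ ranges over $\{0,\dots,B_d-1\}$. Every constraint has the form
\[
x-x'\le g(d),
\]
where $x,x'$ are numeric, $d$ is a selector, and $g$ is a table of integers. An equation $x-x'=g(d)$ abbreviates two constraints. The size $|\Sigma|$ is the number of variables plus the number of table entries.

The \emph{split graph} of $\Sigma$ has two adjacent vertices $v^+,v^-$, called \emph{literals}, for every variable $v$ of either kind. For every constraint as above it has a clique on $\{x^+,x'^-,d^+,d^-\}$. Note that this clique contains only one literal of $x$ and one of $x'$. The exact exponent will depend on this.

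\begin{lemma}\label{lem:main}
For both problems and every irrational $\theta$, there are a constant $q_0$ and an algorithm as follows. The input consists of
\begin{itemize}
\item a system $\Sigma$ and integers $M,B\ge1$ such that all $B_d\le B$ and all table entries lie in $[-M,M]$,
\item a tree (path) decomposition of width $w$ of the split graph, and
\item a scale $q\ge q_0MB|X|$ together with its $p$.
\end{itemize}
In time polynomial in $q$ and the input size, it outputs an instance $\langle G,k\rangle$ with $O(q|\Sigma|)$ vertices and a tree (path) decomposition of $G$ of width at most $w+3$. If $\Sigma$ has a solution with numeric values in $[0,M]$, then $\langle G,k\rangle$ is a yes-instance. If $\langle G,k\rangle$ is a yes-instance, then $\Sigma$ has a solution.
\end{lemma}

As in~\cite{HM25}, the reduction leaves some leeway in the distances. We use it for each edge separately.

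\begin{proof}
\emph{Construction:}
Let $U=8M$, $h=1/(1000\,UB)$ and $\tau=1/(4|X|)$. Let $(c_1,c_2)=(0.05,\,0.25)$ for dispersion and $(c_1,c_2)=(0.4,\,0.1)$ for covering. Define $\ca(x^+)=M$ for numeric $x$, $\ca(d^+)=U(B_d-1)$ for selectors $d$, and $\ca(v^-)=0$ for all variables $v$. We first build a graph $H$ with edge lengths.
\begin{itemize}
\item For every variable $v$, add the \emph{variable edge} $v^+v^-$.
\item For every literal $L$, add a \emph{pendant edge} from $L$ to a new leaf.
\item For every constraint $C$, say $x-x'\le g(d)$, and every value $a$ of $d$, add a \emph{test vertex} $T=T_{C,a}$. Join it to $x^+$ by an \emph{anchor edge}. Join it to $x'^-$, $d^+$ and $d^-$ by three \emph{option edges}, with thresholds
\[
\gamma_T(x'^-)=g(a),\qquad\gamma_T(d^+)=U(a-1)+M,\qquad\gamma_T(d^-)=-U(a+1)+M .
\]
\end{itemize}
All caps and thresholds have absolute value at most $UB$. Every edge has an ideal offset $\alpha_e^0$, given by the second column below.
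\[
\begin{array}{l|l|r|r}
\text{edge}&\alpha^0_e&\text{dispersion}&\text{covering}\\\hline
\text{variable}&-2c_1&-0.1&-0.8\\
\text{pendant at }L&c_1+\sigma h\ca(L)-(1+\sigma)/4&-0.45&0.4\\
\text{anchor}&c_1+c_2&0.3&0.5\\
\text{option }TL&c_1-c_2+\sigma h\gamma_T(L)&-0.2&0.3
\end{array}
\]
Let $q_0\ge\max\{192000,\,2/\theta\}$, so that $3/q\le h\tau/2$ and $q\theta\ge2$. Apply Lemma~\ref{lem:length} to $\alpha_e^0+\sigma h\tau/2$. It gives a length $\lambda_e=\ell_e\theta=m_e+\alpha_e\ge2$ with $\ell_e<2q$ and
\begin{equation}\label{eq:error}
0\le\sigma(\alpha_e-\alpha^0_e)\le h\tau .
\end{equation}
Each $\alpha_e$ is within $0.002$ of the number in the last two columns.

The graph $G$ arises by replacing each edge $e$ by a path of $\ell_e$ edges. Let $W$ be the number of test vertices. Put $g^*=-2W$ for dispersion, $g^*=0$ for covering, and $k=\sum_em_e+\sigma g^*$. By~\eqref{eq:gain}, $\langle G,k\rangle$ is a yes-instance if and only if some state of $H$ has total gain at least $g^*$.

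The neighborhood of each leaf and each test vertex is a clique of the split graph. So $H$ has a decomposition of width at most $w+1$. Subdividing the edges costs at most two more vertices per bag.

\medskip
\emph{Reading a state.}
It is optimal to give each leaf the label $\half$ for dispersion and $0$ for covering, and we always do so. Then the pendant edge $e$ at $L$ has slack $\sigma(\beta_L-y_{L,e})$, where $\beta_L=\alpha_e+(1+\sigma)/4$ is within $0.002$ of $c_1$. Define numbers $\xi$ for literals $L$ and test vertices $T$ by
\[
z_L=c_1+\sigma h\,\xi(L),\qquad z_T=c_2+\sigma h\,\xi(T).
\]
Call a state \emph{proper} if every literal chooses its variable edge and every test vertex chooses an option edge. In a proper state, by~\eqref{eq:error}, the slack of an edge divided by $h$ exceeds the following number by an amount in $[0,\tau]$:
\begin{equation}\label{eq:slack}
\begin{array}{ll}
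\xi(v^+)+\xi(v^-)&\text{for the variable edge of $v$,}\\
\ca(L)-\xi(L)&\text{for the pendant edge at $L$,}\\
-\xi(x^+)-\xi(T)&\text{for the anchor edge $Tx^+$,}\\
\gamma_T(L)-\xi(L)+\xi(T)&\text{for the option edge $TL$ chosen by $T$.}
\end{array}
\end{equation}

\medskip
($\Rightarrow$) Take a solution with numeric values in $[0,M]$. Put $\xi(x^\pm)=\pm x$ and $\xi(d^\pm)=\pm Ud$. For a test vertex $T=T_{C,a}$ with anchor $x^+$, put $\xi(T)=-x$. Let $T$ choose its edge to $x'^-$ if $d=a$, to $d^+$ if $d<a$, and to $d^-$ if $d>a$. Let the literals choose their variable edges. All numbers in~\eqref{eq:slack} are then nonnegative, and hence so are the gains of these edges. An unchosen option edge has slack within $0.01$ of $-0.5$ for dispersion, and of $0.2$ for covering. Its gain is $-1$ and $0$, respectively. So the total gain is at least $g^*$.

\medskip
($\Leftarrow$) Take a state of total gain at least $g^*$. We first show that we may assume it to be proper, with nonnegative slack on all edges listed in~\eqref{eq:slack}.

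\emph{Dispersion.} If $z_L>\beta_L$ for a literal $L$, reset $z_L$ to $0$. The edges not chosen by $L$ do not lose gain, and the chosen edge loses at most $1$. If the pendant edge is the chosen one, its gain stays $0$. Otherwise its gain rises from $-1$ to $0$. So we may assume $z_L\le\beta_L\le0.06$ for all $L$, and all pendant edges have gain $0$. The other slacks are bounded as follows.
\begin{itemize}
\item A variable edge has slack at most $-0.09+0.12<1$. Unless both ends choose it, the slack is at most $-0.09+0.06<0$.
\item An anchor edge has slack at most $0.31+0.06+0.5<1$.
\item An option edge has slack at most $-0.19+0.06+0.5<1$. Unless its test vertex chooses it, the slack is at most $-0.19+0.06<0$.
\end{itemize}
Thus no gain is positive, and at least two option edges of each test vertex have negative gain. A total of $-2W$ forces all other gains to be $0$, and hence forces the state to be proper.

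\emph{Covering.} If the pendant edge at $L$ has negative gain, reset $z_L$ to $\half$ and let $L$ choose its variable edge. The pendant edge gains at least $1$, the variable edge loses at most $1$, and no other edge loses. So we may assume that all pendant edges have gain $0$. Then no literal chooses its pendant edge, and $z_L\ge0.39$ for all $L$.
\begin{itemize}
\item An anchor or option edge has slack at most $1-0.29<1$. If its literal chooses it, the slack is at most $0.5-0.39-0.29<0$.
\item A variable edge has slack at most $1.81$. If an end chooses it, the slack is at most $0.81+0.5-0.39<1$.
\end{itemize}
Group each variable edge with the other edges chosen by its two ends. These groups are disjoint, since an anchor or option edge has only one literal. A group has gain at most $-1$ unless both literals choose the variable edge, in which case it has gain at most $0$. A total of $0$ therefore forces all literals to choose their variable edges, and all gains to be $0$. The variable edges now give $z_L\le0.81-0.39=0.42$. An anchor edge chosen by its test vertex would have slack at most $0.42-0.49<0$. So the state is proper.

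\emph{Decoding.} In both cases, every number in~\eqref{eq:slack} is at least $-\tau$. Put $s_v=\xi(v^+)$. The variable and pendant edges give
\[
\xi(v^-)\ge-s_v-\tau,\qquad -2\tau\le s_v\le\ca(v^+)+\tau .
\]
Hence each selector $d$ has a value $a_d$ in its range with $|s_d-Ua_d|\le4M$. Consider a constraint $C$, say $x-x'\le g(d)$, and let $T=T_{C,a_d}$ choose the edge $TL$. Adding the last two lines of~\eqref{eq:slack} gives
\[
s_x+\xi(L)\le\gamma_T(L)+2\tau .
\]
For $L=d^+$, the left side is at least $Ua_d-4M-2\tau$, which implies $3M\le4\tau$. For $L=d^-$, it is at least $-Ua_d-4M-3\tau$, which implies $3M\le5\tau$. Both are false, as $\tau\le\frac14$. So $L=x'^-$, and
\[
s_x-s_{x'}\le g(a_d)+3\tau .
\]
The numbers $s_x$ for $x\in X$ leave a gap of length at least $1/|X|$ modulo $1$. So there is a real $\rho$ such that all $s_x+\rho$ have fractional part at most $1-1/|X|$. Since $3\tau<1/|X|$, we get $s_x+\rho<\lfloor s_{x'}+\rho\rfloor+1+g(a_d)$. Thus the integers $\lfloor s_x+\rho\rfloor$ and the values $a_d$ solve $\Sigma$.
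\end{proof}

\section{Lower Bounds for Irrational Distances}\label{sec:lower}

Our systems use a numeric variable $o$ as their origin. In the solutions that we exhibit, $o=0$.

\subsection{Binary CSP}

\begin{lemma}\label{lem:csp}
Let $\theta$ be irrational. Given a \CSP{} instance of size $N$, a tree (path) decomposition of width $w$ of its primal graph, and a scale $q\ge2q_0N^4$ with its $p$, we can compute in time $q^{O(1)}$ an equivalent instance of either problem with a tree (path) decomposition of width at most $2w+8$.
\end{lemma}
\begin{proof}
We may assume that the domains are subsets of $\{1,\dots,N\}$, that every variable occurs in a constraint, and that every constraint is a nonempty list of pairs of domain values. Introduce a numeric variable $x_v$ for each variable $v$. For a constraint on $u,v$, introduce a selector $d$ that ranges over its pairs $(g_1(d),g_2(d))$, and require $x_u-o=g_1(d)$ and $x_v-o=g_2(d)$.

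A satisfying assignment gives a solution with values in $[0,N]$, and any solution gives the satisfying assignment $v\mapsto x_v-o$. In every bag, replace $v$ by $x_v^\pm$ and add $o^\pm$. For each selector $d$, insert a copy of a suitable bag with $d^\pm$ added. This decomposes the split graph with width at most $2w+5$. Apply Lemma~\ref{lem:main} with $M=N$, $B=N^2$ and $|X|\le2N$.
\end{proof}

If $\theta$ is comparable and not a Liouville number, then Lemma~\ref{lem:scales} provides such a scale of size $N^{O(1)}$, and we find it in polynomial time. This proves the hardness direction of Theorem~\ref{thm:complete}.

\subsection{Satisfiability}

For the exact exponent, a single vertex of a bag must carry about $\log n$ bits. A single literal transmits only an inequality, so a value may drift upwards as it is passed on. The classical remedy is to repeat the construction until one copy has no drift~\cite{LMS18}. Here that would multiply the size of the graph by the number of values. We use instead the standard fact that vectors of equal sum form an antichain, and pass on one checksum exactly.

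\begin{lemma}\label{lem:sat}
Consider a 3-CNF formula with a tree (path) decomposition of width $w$, of total size $N$. Let $1\le r\le w+1$ and $\kappa=\lceil(w+1)/r\rceil$. In polynomial time we can compute a system of size $O(N^2)$ with $B=4$ and $M=\kappa2^r$, and a tree (path) decomposition of its split graph of width at most $\kappa+25$. If the formula is satisfiable, the system has a solution with numeric values in $[0,M]$. Otherwise it has no solution.
\end{lemma}
\begin{proof}
\emph{Construction:}
By copying bags, give every clause a node of its own whose bag contains its variables. Root the decomposition, at an end if it is a path. Going down from the root, assign to each Boolean variable a \emph{slot} $(i,j)\in[\kappa]\times[r]$, so that variables in a common bag have distinct slots.

For every node $b$ and slot $(i,j)$, introduce a selector $d_{b,i,j}$ whose values are pairs of bits $(\mathrm{in}_{b,i,j},\mathrm{out}_{b,i,j})$. If the slot belongs to a variable that lies in the bags of both $b$ and its parent, allow only the two pairs of equal bits. Otherwise allow all four.

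A sum $\sum_{l=1}^m g_l(d_l)$ is computed by an \emph{accumulator}: numeric variables $x_1,\dots,x_m$ with $x_l-x_{l-1}=g_l(d_l)$, where $x_0=o$. Its result is $x_m$. For every node $b$, add accumulators, each running through its slots in lexicographic order, with results
\begin{align*}
I_{b,i}&=o+\textstyle\sum_j2^{j-1}\mathrm{in}_{b,i,j},& I_b&=o+\textstyle\sum_{i,j}2^{j-1}\mathrm{in}_{b,i,j},\\
O_{b,i}&=o+\textstyle\sum_j2^{j-1}\mathrm{out}_{b,i,j},& O_b&=o+\textstyle\sum_{i,j}2^{j-1}\mathrm{out}_{b,i,j}.
\end{align*}
If $b$ has a clause, add an accumulator with result $F_b$ that counts the slots whose out-bit satisfies this clause, and require $o-F_b\le-1$. If $b$ has a parent $b'$, require
\[
O_{b',i}-I_{b,i}\le0\quad\text{for all }i,\qquad\qquad O_{b'}-I_b=0 .
\]
These constraints have constant tables. Formally, the $i$-th inequality uses the selector $d_{b,i,r}$, and the constraints on $I_b$ and $F_b$ use $d_{b,\kappa,r}$.

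\medskip
($\Rightarrow$) Given a satisfying assignment, let the out-bits of a node be the values of the variables in its bag, with $0$ in unused slots. Let the in-bits be the out-bits of the parent, and $0$ at the root. This gives a solution with values in $[0,M]$.

($\Leftarrow$) In any solution, the numbers $I_{b,i}-O_{b',i}$ are nonnegative and sum to $I_b-O_{b'}=0$. So they all vanish, and the in-bits of $b$ equal the out-bits of $b'$. Hence each Boolean variable has the same out-bit at all nodes whose bag contains it. These bits satisfy every clause.

\medskip
\emph{Width.} Replace the node $b$ by a path with one bag per slot, in lexicographic order, followed by a final bag. Attach the paths of the children to the final bag. The bag of the slot $(i,j)$ contains
\begin{itemize}
\item both literals of $o$, of $d_{b,i,j}$ and of $O_{b'}$,
\item both literals of the variables just before and just after this slot, in each of the at most five accumulators that use it, and
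\item the single literals $O^+_{b,i'}$ for $i'<i$ and $O^+_{b',i'}$ for $i'\ge i$.
\end{itemize}
At the root, omit the literals that refer to $b'$. The final bag contains $o^\pm$, $O_b^\pm$ and all $O^+_{b,i}$. Every literal occurs in a connected set of bags. The clique of a constraint lies in the bag of its selector. Each bag has at most $\kappa+26$ elements.
\end{proof}

\begin{proposition}\label{prop:sat}
Let $\delta$ be comparable and irrational. Suppose that one of the two problems can be solved in time $f(t)\,n^{st+O(1)}$ on tree (path) decompositions, where $0\le s\le1$. Then for every $\varepsilon>0$ there is an algorithm for 3-SAT on tree (path) decompositions that takes time $2^{(s+\varepsilon)w}N^{O(1)}$ for infinitely many $w$. If $\delta$ is not a Liouville number, it does so for all $w$.
\end{proposition}
\begin{proof}
Let $\mu\ge2$ be as in Lemma~\ref{lem:scales}, and let $\mu=2$ if $\delta$ is a Liouville number. Fix a large integer $K$. In this proof, the constants hidden in $O(\cdot)$ do not depend on $K$.

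If $N\ge2^{w/K^2}$, then standard dynamic programming takes time $2^wN^{O(1)}\le N^{K^2+O(1)}$. It also handles bounded $w$. So assume that $N<2^{w/K^2}$ and that $w$ is large in terms of $K$. In time $2^{O(w/K)}$, search for a scale $q$ with
\[
2^{w/K}\le q\le2^{\mu w/K}.
\]
If there is none, use dynamic programming. A scale exists for all large $w$ if $\delta$ is not a Liouville number. In any case one exists for the infinitely many $w=\lfloor K\log q'\rfloor$, where $q'$ is a large scale.

Now $N\le q^{1/K}$. The system of Lemma~\ref{lem:sat} satisfies $q_0MB|X|\le2^rN^C$ for a constant $C$. Choose $r=\lfloor(1-C/K)\log q\rfloor$. Then $1\le r\le w$ and $2^rN^C\le q$, so Lemma~\ref{lem:main} applies. Using $w/\log q\le K$, the resulting instance has
\[
t\le\kappa+28\le\frac w{\log q}+O(1)\le K+O(1),\qquad n\le qN^{O(1)}\le q^{1+O(1/K)} .
\]
We construct and solve it in time $f(K+O(1))\cdot2^{sw}q^{O(1)}\le f(K+O(1))\cdot2^{(s+O(1/K))w}$. Choose $K$ so that the term $O(1/K)$ is at most $\varepsilon$.
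\end{proof}

Hence the infima in Theorem~\ref{thm:exponent} are at least $\spw$ and $\stw$, respectively.

\section{Upper Bounds}\label{sec:upper}

This section describes solutions by one real label per vertex and finitely many bits per edge. Lemma~\ref{lem:local} does not suffice for this, since for small $\theta$ the ball around a point may contain cycles.

\subsection{Certificates}

Let all edges of $G$ have length $\theta>0$. A \emph{certificate} gives every vertex a label $z_v\in[0,\half]$ and every edge a \emph{type}. The type of $e=uv$ specifies an integer \emph{weight} $j_e\in[0,\theta+2]$ and a set of \emph{marked} ends. Put $y_{v,e}=-z_v$ if $e$ is marked at $v$, and $y_{v,e}=z_v$ otherwise. The weight of the certificate is $\sum_ej_e$. We impose edge inequalities and one global condition.

\emph{Covering.} Every edge satisfies $y_{u,e}+y_{v,e}\ge\theta-j_e$. The global condition is that every vertex is marked by exactly one edge.

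\emph{Dispersion.} An edge of weight $0$ has no marks, and its type may declare it a \emph{link}. A link satisfies $|z_u-z_v|\le\theta$. Every other edge satisfies $y_{u,e}+y_{v,e}\le\theta-j_e$. Call an edge \emph{joining} if it is a link, or has weight $1$ and two marks. Every mark puts a token on its vertex, except that the two marks of a joining edge together put one token on one of its ends. The global condition is that every component of the spanning subgraph of joining edges carries at most one token.

\begin{lemma}\label{lem:cert}
The minimum size of a cover is the minimum weight of a covering certificate. The maximum size of a dispersed set is the maximum weight of a dispersion certificate.
\end{lemma}
\begin{proof}
\emph{Covering.} For $\theta\ge2$ this is Lemma~\ref{lem:local}. The translation lemma of~\cite{HLW22} states that the minimum size of a $\frac\delta{1+2\delta}$-cover of $G$ exceeds that of a $\delta$-cover by exactly $|E(G)|$. That is, increasing $\theta$ by $1$ increases the optimum by $|E(G)|$. The same holds for $\min\sum_e\lceil\Lambda_e\rceil$, so the formula of Lemma~\ref{lem:local} holds for all $\theta>0$. Its terms lie in $[0,\theta+2]$, and marks correspond to choices.

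\emph{Dispersion.} Let $S$ be dispersed. Assign its points to edges and define $z_v$ as in Lemma~\ref{lem:local}. If $z_v>0$, call the unique point of $S$ nearest to $v$ the \emph{owner} of $v$. Let $j_e$ be the number of points assigned to $e$. Mark $e$ at $v$ if the owner of $v$ is assigned to $e$. An edge of weight $0$ whose ends have the same owner is a link.

For $j_e\ge1$, the edge inequality follows as in Lemma~\ref{lem:local}. Every edge has $|z_u-z_v|\le\theta$. For a non-link of weight $0$, either an end has label $0$, or the two owners are distinct and hence at distance at least $1$. Both cases give $z_u+z_v\le\theta$.

All vertices in a component of joining edges have the same owner $P$, so its tokens come from the edge of $P$. Two tokens would mean that $P$ owns both ends of an edge with a second point. But that point is closer than $P$ to one of the ends. So the global condition holds.

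Conversely, take a certificate. On each edge $e=uv$, place $j_e$ points at spacing $1$, starting at distance $\half+y_{u,e}$ from $u$. The last one has distance at least $\half+y_{v,e}$ from $v$. Suppose that two of these points $P,P'$ are joined by a walk of length less than $1$. Choose them and the walk $P,v_0,\dots,v_m,P'$ with the fewest vertices, where the first and last pieces run along the edges on which $P$ and $P'$ were placed. The walk has at least one vertex. By minimality, all edges $v_iv_{i+1}$ have weight $0$, so the labels change by at most $\theta$ along each of them. Hence, for every $i$, the part from $P$ to $v_i$ and the part from $v_i$ to $P'$ each have length at least $\half-z_{v_i}$.

If some $v_iv_{i+1}$ is not a link, then $\theta\ge z_{v_i}+z_{v_{i+1}}$, and the walk has length at least $1$. If the edge of $P'$ is not marked at $v_m$, then the last piece has length at least $\half+z_{v_m}$, with the same conclusion. The same applies to $P$. So there are marks at $v_0$ and $v_m$, and these vertices lie in one component. As the component has only one token, there are two cases. Either the marks are the two marks of an edge of weight $1$, and then $P=P'$. Or they are the same mark, and then one of $P,P'$ is at distance at least $1$ from $v_0=v_m$ along their common edge. Both cases are contradictions.
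\end{proof}

Every edge inequality has the form $\pm z_u\pm z_v\le i+\sigma\theta$ with an integer $i$. For fixed types, let $\mathcal S(\eta)$ consist of these inequalities with $\eta$ in place of $\theta$, and of the bounds $0\le z_v\le\half$. Part (a) below recovers the rounding and discretization results of~\cite{Tamir87,GHLW21,HLW22,HL22}.

\begin{lemma}\label{lem:round}
Suppose that the closed interval between $p/q$ and $\theta$ contains no fraction with denominator at most $2n$, except possibly $p/q$.
\begin{enumerate}
\item[(a)] If $\sigma p/q\le\sigma\theta$, then $\mathcal S(\theta)$ is solvable if and only if $\mathcal S(p/q)$ has a solution in $\frac1{2q}\Z$.
\item[(b)] Otherwise, $\mathcal S(\theta)$ is solvable if and only if $\mathcal S(p/q)$ has a solution that satisfies all edge inequalities strictly.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the standard doubling of variables. Introduce $\zeta_{v,1}$ and $\zeta_{v,-1}$ for each $v$, with $0\le\zeta_{v,1}-\zeta_{v,-1}\le1$. Replace $az_u+bz_v\le c$, where $a,b\in\{\pm1\}$, by $\zeta_{u,a}-\zeta_{v,-b}\le c$ and $\zeta_{v,b}-\zeta_{u,-a}\le c$. Solutions translate by $\zeta_{v,a}=az_v$ in one direction, and by $z_v=(\zeta_{v,1}-\zeta_{v,-1})/2$ in the other.

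These difference constraints are solvable if and only if their constraint digraph has no negative simple cycle, and then shortest-path distances form a solution. A simple cycle has weight $i+j\sigma\eta$ with integers $i$ and $0\le j\le2n$. So its sign is constant on our interval with $p/q$ removed.

Therefore, if $\mathcal S(\theta)$ is solvable, then by continuity so is $\mathcal S(p/q)$, with $\zeta$ in $\frac1q\Z$. In case (a), the converse holds because $\mathcal S(p/q)$ is the tighter system. In case (b), a solution of $\mathcal S(\theta)$ is a strict solution of $\mathcal S(p/q)$. Conversely, a strict solution solves $\mathcal S(\eta)$ for some $\eta$ strictly between $p/q$ and $\theta$, and the cycles have the same signs at $\eta$ and $\theta$.
\end{proof}

\subsection{Reductions to Binary CSP and Satisfiability}

Make the given decomposition nice, with leaf, introduce-vertex, introduce-edge, forget and join nodes, such that each edge is introduced once~\cite{book}. A path decomposition needs no join nodes. The global condition can be checked bottom-up by a deterministic automaton with $f(t)$ states that reads the types. For covering, it stores which vertices of the bag have been marked. For dispersion, it stores the partition of the bag into components of the joining edges introduced so far, and which of these components carry a token.

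\begin{proof}[Proof of Theorems~\ref{thm:complete} and~\ref{thm:exponent}]
Section~\ref{sec:lower} gave the lower bounds. For the upper bounds, $\delta$ may be any comparable number. Among the fractions $p/q$ with $q\le2n$ and $\sigma p/q\le\sigma\theta$, compute the one closest to $\theta$. By Lemmas~\ref{lem:cert} and~\ref{lem:round}(a), we may replace $\theta$ by $p/q$ in the edge inequalities and restrict every label to $q+1\le2n+1$ values.

Build a CSP with a variable for each label and each type. For each node, add a variable for the state of the automaton and one for the total weight of the edges introduced in its subtree. The constraints express the edge inequalities, the transitions, the addition of weights, and acceptance and the budget at the root. They have constant arity. To each node, associate the labels of its bag, the states and totals of the node and its children, and the type of the edge that it introduces. This is a decomposition of the CSP over the same tree. Each bag has at most $t+1$ variables with at most $2n+1$ values, and $O(1)$ variables with at most $f(t)\,n^{O(1)}$ values. Dynamic programming solves this CSP in time $f(t)\,n^{t+O(1)}$.

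To obtain an instance of \CSP{} of width $t+O(1)$, replace each constraint by a variable that ranges over its satisfying tuples and must agree with the variables in its scope. This completes Theorem~\ref{thm:complete}.

To obtain a formula, write all variables in binary. Exclude each invalid code and each violating tuple by a clause. Split long clauses into chains of 3-clauses along copies of a bag, which adds at most $2$ to the width. The formula has size $f(t)\,n^{O(1)}$ and width $w\le t\log n+O(\log n)+f(t)$. So a $2^{sw}N^{O(1)}$ time algorithm for 3-SAT gives time $f(t)\,n^{st+O(1)}$. This completes Theorem~\ref{thm:exponent}.
\end{proof}

\section{Liouville Distances}\label{sec:liouville}

Let $q_\theta(n)$ be the least $q\ge1$ such that $|q\theta-p|<1/(2n)$ for some integer $p$. By Dirichlet's approximation theorem, $q_\theta(n)\le2n$. For rational $\theta$, it is bounded. The next algorithm is fast whenever $q_\theta(n)$ is small, on whichever side of $p/q$ the number $\theta$ lies. It handles strict inequalities by the region technique of Alur and Dill~\cite{AD94}.

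\begin{proposition}\label{prop:gap}
For comparable $\delta$, both problems can be solved in time $f(t)\,q_\theta(n)^{O(t)}\,n^{O(1)}$.
\end{proposition}
\begin{proof}
Compute $q=q_\theta(n)$ and its $p$ in polynomial time. Any other fraction with denominator at most $2n$ has distance at least $1/(2nq)>|\theta-p/q|$ from $p/q$. So Lemma~\ref{lem:round} applies. After multiplication by $q$, we seek a certificate with real labels in $[0,q/2]$, whose edge inequalities have the form $\pm z_u\pm z_v\le c$ or $\pm z_u\pm z_v<c$ with integers $c$.

Let $\Phi$ be the group of increasing bijections $\phi$ of $\mathbb R$ with $\phi(x+1)=\phi(x)+1$ and $\phi(-x)=-\phi(x)$. It acts on label vectors coordinatewise. It fixes all multiples of $\half$ and preserves all our inequalities.

Every increasing bijection of $[0,\half]$ extends to a member of $\Phi$. Given a vector with at most $t+1$ coordinates, write each coordinate as $i\pm\epsilon$ with $i\in\Z$ and $\epsilon\in[0,\half]$. Replace the distinct values $\epsilon\in(0,\half)$, in increasing order, by $\frac1{2t+4},\frac2{2t+4},\dots$. Two vectors lie in the same orbit if and only if they have the same such normal form. There are at most $(q(t+2)+1)^{t+1}$ normal forms in each dimension.

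For every node, automaton state and total weight, consider the set of label vectors on the bag that extend to the subtree with this state and weight. It is a union of orbits, and we store its normal forms. It arises from the sets of the children by unions, intersections, adding a free coordinate, imposing edge inequalities, and projection. The projection of an orbit is an orbit. So each operation takes time polynomial in the number of normal forms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:liouville}]
Fix $t$. For every $j\ge2$ there is a fraction with $q\ge2$ and $|\theta-p/q|<q^{-j^2}$. Let $N=q^j$. Then $|q\theta-p|<q^{-j-1}\le1/(2N)$, so $q_\theta(n)\le N^{1/j}$ for all $n\le N$. For all large $j$, Proposition~\ref{prop:gap} solves every instance of size at most $N$ and width at most $t$ in time $N^c$, where $c$ does not depend on $t$. So both problems are io-FPT.

Now suppose that one of them is FPT in the pathwidth. Given a \CSP{} instance of size $N'$, find the least scale that is at least $2q_0N'^4$, apply Lemma~\ref{lem:csp}, and solve the result. For a large scale $q$, let $N$ be the largest integer with $2q_0N^4\le q$. On instances of size at most $N$ and pathwidth at most $w$, the algorithm uses a scale of at most $q=O(N^4)$ and takes time $f(w)\,N^{O(1)}$. There are infinitely many scales, so \CSP{} is io-FPT in the pathwidth.
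\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tri}]
The class io-FPT is closed under fpt-reductions. Indeed, suppose that the reduction takes time $f(k)N^c$, and that the target is fast up to size $N_1$ for the parameter values that arise. If $N_1$ is large, then the source is fast up to size $\lfloor N_1^{1/(c+1)}\rfloor$. Since \Clique{} reduces to \CSP{} parameterized by pathwidth, Theorem~\ref{thm:liouville} gives the middle case. The other cases follow from Proposition~\ref{prop:gap} and Theorem~\ref{thm:complete}.
\end{proof}

Finally, the standard assumption already excludes hardness for all irrational distances.

\begin{proposition}\label{prop:baire}
If $\mathrm{FPT}\ne\mathrm W[1]$, then the set of all $\delta$ for which $\delta$-\Disp{} or $\delta$-\Cov{} is W[1]-hard in the treewidth is meager. In particular, every interval of positive reals contains irrational $\delta$ for which neither problem is W[1]-hard.
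\end{proposition}
\begin{proof}
Fix one of the problems. Let $R$ be an algorithm that meets the time and parameter bounds of an fpt-reduction from \Clique, and let $Z_R$ be the set of all $\theta$ for which $R$ is correct. Suppose that $Z_R$ is dense in an open interval, and pick a rational $\rho$ in it. By Lemma~\ref{lem:round}(a), every instance has the same answer at $\rho$ as at all $\theta$ sufficiently close to $\rho$ with $\sigma\theta\ge\sigma\rho$. Hence $\rho\in Z_R$. At $\rho$ the problem is FPT, so $\mathrm{FPT}=\mathrm W[1]$. Therefore every $Z_R$ is nowhere dense. There are countably many $R$, and the last claim follows from the Baire category theorem.
\end{proof}

\end{document}
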